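\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{url}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ab}{\overline{\mathcal{A}}}
\newcommand{\Balg}{\mathcal{B}^{\mathrm{alg}}}
\newcommand{\Ahat}{\widehat{\mathcal{A}_{\mathfrak{p}}}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\red}{\mathrm{red}}
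\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\wAss}{wAss}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title[Associated primes and integral closure in arbitrary algebras]{Associated primes and integral closure in arbitrary algebras over a Noetherian ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Noetherian ring $\A$ and an arbitrary $\A$-algebra $\B$, let $\Ab$ be the integral closure of $\A$ in $\B$. We determine exactly the associated primes of $\B/\Ab$ over $\A$ and its weakly associated primes over $\Ab$. Both sets are finite whenever $\B$ embeds in a finitely generated $\A$-algebra. We also characterize the rings $\A$ over which integrality can be tested in codimension one, and we prove a valuation theorem for rings with zero divisors.
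\end{abstract}
\subjclass[2020]{13B22, 13A18, (13A30, 13B35)}
\keywords{Integral closure of rings, associated primes, Krull domains, valuations, completion}

\maketitle

\section{Introduction}

Throughout, rings are commutative with identity, $\A$ is a Noetherian ring, and $\B$ is an $\A$-algebra. We write $\Ab$ for the ring of elements of $\B$ that are integral over $\A$, and $g\colon \Spec(\B)\to\Spec(\Ab)$ for the induced map. Since $\Ab$ need not be Noetherian, we consider along with $\Ass$ the set $\wAss$ of {\it weakly associated} primes of a module, that is, the primes minimal over the annihilator of an element. The {\it coheight} of a prime $\fz$ of a ring $S$ is $\dim S/\fz$.

Call a minimal prime $P$ of $\B$ {\it transcendental} if its residue field $\kappa(P)$ is not algebraic over $\kappa(P\cap\A)$. Define two disjoint subsets of $\Spec(\Ab)$ by
\begin{align*}
\sT&:=\{P\cap\Ab \;:\; P \text{ is a transcendental minimal prime of } \B\},\\
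\sD&:=\{\fq \;:\; \hgt(\fq)=1 \text{ and } \fq\notin\Ima(g)\}.
\end{align*}
Our main result says that these primes account for all associated primes of $\B/\Ab$.

\begin{theorem}\label{main}
Let $\A$ be a Noetherian ring and let $\B$ be any $\A$-algebra.
\begin{enumerate}
\item[\rm{(i)}] We have
$$\wAss_{\Ab}(\B/\Ab)=\sT\cup\sD,$$
and $\Ass_{\A}(\B/\Ab)$ consists of the contractions of these primes to $\A$. For $\fq\in\sD$ the ring $\V_{\fq}:=(\Ab_{\fq})_{\red}$ is a valuation ring of rank one.
\vspace{.1cm}
\item[\rm{(ii)}] A prime $\fp$ of $\A$ lies in $\Ass_{\A}(\B/\Ab)$ if and only if at least one of the following holds:
\begin{enumerate}
\item[\rm{(a)}] $\fp$ is the contraction of a transcendental minimal prime of $\B$;
\item[\rm{(b)}] $\Spec(\B\otimes_{\A}\Ahat)$ has a nonempty open and closed subset whose image in $\Spec(\Ahat)$ is a single prime of coheight one.
\end{enumerate}
\vspace{.1cm}
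\item[\rm{(iii)}] Suppose $\B$ is a subalgebra of a finitely generated $\A$-algebra $\B'$. Then $\Ass_{\Ab}(\B/\Ab)=\sT\cup\sD$, this set is finite, and each $\V_{\fq}$ is a DVR. Let $P_1,\ldots,P_m$ be the minimal primes of $\B'$, set $\fp_i:=P_i\cap\A$, and choose $f_i\in\A\setminus\fp_i$ so that $(\B'/P_i)_{f_i}$ is integral over a polynomial subring $(\A/\fp_i)_{f_i}[y_1,\ldots,y_{d_i}]$. Then
$$\Ass_{\A}(\B/\Ab)\subseteq\bigcup_{i=1}^{m}\Big(\{\fp_i\}\cup\Ass_{\A}\big(\A/(\fp_i+f_i\A)\big)\Big).$$
\end{enumerate}
\end{theorem}

The elements $f_i$ exist by Noether normalization. Part (iii) covers many algebras that are not finitely generated, such as rings of invariants of finitely generated algebras and rings of global functions on $\A$-schemes of finite type. The criterion in part (ii) does not require knowing $\Ab$.

The closest earlier results are due to Rangachev, and concern finitely generated extensions $\A\subset\B$. In \cite[Thm.\ 1.1]{Ran19} he proved three statements. First, the primes in $\Ass_{\Ab}(\B/\Ab)$ have height at most one if the minimal primes of $\B$ contract to primes of height at most one. Second, the associated primes are finite in number if minimal primes contract to minimal primes and $\A$ agrees with $\Ab$ at the minimal primes of $\A$. Third, the primes in $\Ass_{\A}(\B/\Ab)$ have height at most one if minimal primes contract to minimal primes and $\A$ is locally equidimensional and universally catenary. A sufficient condition for a prime to be associated is given in \cite[Thm.\ 1.2]{Ran19}. In the sequel \cite{Ran20} he proved finiteness whenever $\B$ is a domain, and observed that the associated primes lie outside $\Ima(g)$ when $\Ab\subset\B$ is a birational extension of domains.

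Thm.\ \ref{main} replaces these conditions by necessary and sufficient ones, with no hypothesis on minimal primes, catenarity or finite generation. For finitely generated $\B$, the bare finiteness of $\Ass_{\A}(\B/\Ab)$ can also be deduced from the domain case by passing to the irreducible components. The exact description cannot be read off in this way, as Ex.\ \ref{components} shows.

Two special cases have been studied separately. If $\A$ is a domain and $\B=\Frac(\A)$, then Thm.\ \ref{main} (i) and (ii) give a theorem that goes back to Nagata and Ratliff: the normalization of a local domain has a maximal ideal of height one if and only if the completion has a minimal prime of coheight one (see \cite[Prp.\ 3.5]{Ratliff} and \cite{KRS}). For extensions obtained by inverting one nonzerodivisor, the link between weakly associated primes and rank one valuations is studied by Dine \cite{Dine}, also for non-Noetherian rings. The idea of replacing catenarity by conditions on minimal primes of completions comes from the theory of asymptotic primes (see \cite{Katz} and \cite{McAdam}).

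Our second result is a converse which shows that the resulting restriction on heights is optimal for every $\A$. Denote by $\sQ(\A)$ the set of primes $\fp$ such that $\Ahat$ has a minimal prime of coheight at most one.

\begin{theorem}\label{converse}
Let $\A$ be a Noetherian ring.
\begin{enumerate}
\item[\rm{(i)}] If the minimal primes of an $\A$-algebra $\B$ contract to minimal primes of $\A$, then $\Ass_{\A}(\B/\Ab)\subseteq\sQ(\A)$.
\item[\rm{(ii)}] Every finite subset of $\sQ(\A)$ equals $\Ass_{\A}(\B/\Ab)$ for some finitely generated extension $\A\subset\B$ of this kind.
\end{enumerate}
\end{theorem}

In Cor.\ \ref{suv} we deduce a characterization of the rings $\A$ for which the integrality criterion of Simis, Ulrich and Vasconcelos \cite[Thm.\ 4.1]{SUV} is valid. They include all rings satisfying Serre's condition $(S_2)$, catenary or not.

Finally, we describe $\Ab$ by valuations. Let $\Balg$ be the ring of all $b\in\B$ whose image in $\kappa(P)$ is algebraic over $\kappa(P\cap\A)$ for every minimal prime $P$ of $\B$. If $\B$ is a domain, then $\Balg=\B\cap\Frac(\Ab)$. For $\fq\in\sD$ we will see that $\Balg$ maps to $\Frac(\V_{\fq})$, so $\V_{\fq}$ defines a valuation $v_{\fq}\colon\Balg\to\mathbb{R}\cup\{\infty\}$.

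\begin{theorem}\label{valuation}
For every $\A$-algebra $\B$ we have
\begin{equation}\label{decomp}
\Ab=\{b\in\Balg \;:\; v_{\fq}(b)\geq0 \text{ for all } \fq\in\sD\}.
\end{equation}
Suppose $\B$ embeds in a finitely generated $\A$-algebra. If $w_1,\ldots,w_r\colon\Balg\to\mathbb{R}\cup\{\infty\}$ are valuations with $\Ab=\{b\in\Balg : w_j(b)\geq0 \text{ for all } j\}$, then each $v_{\fq}$ is a positive multiple of some $w_j$.
\end{theorem}

So in the second case the $v_{\fq}$ form, up to scaling, the unique minimal finite family of real valuations cutting out $\Ab$. For finitely generated extensions of domains this is the valuation decomposition of \cite[Thm.\ 1.1]{Ran20}, which in turn generalizes the valuation theorem of Rees \cite{Rees}.

The appendix contains examples. They show in particular that Thm.\ \ref{main} fails for non-Noetherian $\A$, and that part (iii) fails for arbitrary $\B$.

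\section{Proofs}

We first prove six propositions. Prps.\ \ref{criterion} and \ref{structure} describe the primes in $\sD$. The key step is Prp.\ \ref{key}, and Prp.\ \ref{valuative} is a consequence of it. The last two propositions are needed to pass to the completion.

We use the Mori--Nagata theorem in the following form: the integral closure of a Noetherian domain in a finite extension of its field of fractions is a Krull domain (see Thm.\ 4.10.5 and Ex.\ 4.15 in \cite{SH}). The idea of applying it on each irreducible component appears in the appendix to \cite{Ran19}, where it is credited to the referee.

The following standard facts are used without comment. Nilpotents and idempotents of $\B$ lie in $\Ab$. For a prime $\fq$ of $\Ab$ the ring $\Ab_{\fq}$ is integrally closed in $\B_{\fq}$, and by incomparability $\fq$ is minimal over $(\fq\cap\A)\Ab$. Every minimal prime of a subring is contracted from a minimal prime of the larger ring. In particular, the minimal primes of $\Ab$ lie in $\Ima(g)$. For $b\in\B$ we write $(\Ab:b)$ for the annihilator in $\Ab$ of the class of $b$ in $\B/\Ab$. It is contained in $\fq$ if and only if $b/1\notin\Ab_{\fq}$.

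\begin{proposition}\label{criterion}
Let $\fq$ be a prime of $\Ab$ and set $\fp:=\fq\cap\A$. Suppose $x\in\fp$ is a unit in $\B_{\fq}$ and $\fp^N\Ab_{\fq}\subseteq x\Ab_{\fq}$ for some $N$. Then $\fq\in\sD$. Moreover, there is a module-finite $\A$-subalgebra $\A'\subseteq\Ab$ such that $\fq':=\fq\cap\A'$ has height one and $x$ is a unit in $\B\otimes_{\A'}\A'_{\fq'}$.
\end{proposition}
\begin{proof}
Let $a_1,\ldots,a_k$ generate $\fp^N$. By hypothesis there are $s\in\Ab\setminus\fq$ and $c_1,\ldots,c_k\in\Ab$ with $s\in x\B$ and $sa_j=xc_j$ for all $j$. Let $\A'$ be the $\A$-subalgebra generated by $s,c_1,\ldots,c_k$. Then $x$ is a unit in $\B\otimes_{\A'}\A'_{\fq'}$, and $\fp^N\A'_{\fq'}\subseteq x\A'_{\fq'}$. Since $\fq'$ is minimal over $\fp\A'$, it is minimal over $x\A'$. The principal ideal theorem and incomparability give $\hgt(\fq)\leq\hgt(\fq')\leq1$.

A prime of $\B$ lying over $\fq$ would contain $x$, and hence $s$, which is impossible. So $\fq\notin\Ima(g)$. Therefore $\fq$ is not minimal, and both heights equal one.
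\end{proof}

\begin{proposition}\label{structure}
Let $\fq\in\sD$ and set $\fp:=\fq\cap\A$.
\begin{enumerate}
\item[\rm{(1)}] Every element of $\Ab_{\fq}$ is either nilpotent or a unit in $\B_{\fq}$. The prime $\fq$ contains a unique minimal prime $\fq_0$ of $\Ab$, and some $x\in\fp$ satisfies the hypotheses of Prp.\ \ref{criterion}.
\item[\rm{(2)}] Set $\fp_0:=\fq_0\cap\A$ and $K_{\fq}:=\kappa(\fq_0)$, and let $L$ be the integral closure of $\A/\fp_0$ in $K_{\fq}$. Then $K_{\fq}\subseteq(\B_{\fq})_{\red}$, and $\V_{\fq}=L_{\fM}$ for a height one prime $\fM$ of $L$. This ring is a valuation ring of rank one. It is a DVR if $K_{\fq}$ is finite over $\kappa(\fp_0)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Consider (1). Because $\fq\in\sD$, every prime of $\B_{\fq}$ contracts to a minimal prime of $\Ab_{\fq}$. So comparable primes of $\B_{\fq}$ have the same contraction. Hence for $a\in\Ab_{\fq}$ the principal open set $D(a)\subseteq\Spec(\B_{\fq})$ is stable under specialization, and so it is closed by \cite[Tag 00HY]{Stacks}. Thus $D(a)=D(e)$ for an idempotent $e\in\B_{\fq}$. But $e$ lies in the local ring $\Ab_{\fq}$, so $e$ is $0$ or $1$. This proves the first assertion.

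It follows that the nilradical of $\Ab_{\fq}$ is prime, so $\Ab_{\fq}$ has exactly two primes. The maximal one is the radical of $\fp\Ab_{\fq}$, so some $x\in\fp$ is not nilpotent in $\Ab_{\fq}$. Then $x$ is a unit in $\B_{\fq}$. The radical of $x\Ab_{\fq}$ contains the finitely generated ideal $\fp$, so $x\Ab_{\fq}$ contains a power of $\fp$.

Consider (2). By (1), $\V_{\fq}$ is a one-dimensional local domain whose field of fractions $K_{\fq}$ lies in $(\B_{\fq})_{\red}$. It is integrally closed in $(\B_{\fq})_{\red}$, hence normal. So $\Ab/\fq_0\subseteq L\subseteq\V_{\fq}$. As $\V_{\fq}$ is a localization of $\Ab/\fq_0$, we get $\V_{\fq}=L_{\fM}$ with $\hgt(\fM)=1$.

Let $F\subseteq K_{\fq}$ be a finite extension of $\kappa(\fp_0)$. Then $L\cap F$ is a Krull domain, and its prime $\fM\cap F$ has height one by going-down and incomparability. So $(L\cap F)_{\fM\cap F}$ is a DVR with field of fractions $F$, contained in $\V_{\fq}$. Since $K_{\fq}$ is the union of such fields $F$, the ring $\V_{\fq}$ is a valuation ring. If $K_{\fq}$ is finite over $\kappa(\fp_0)$, take $F=K_{\fq}$.
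\end{proof}

\begin{proposition}\label{key}
Let $b\in\B$, let $\fq$ be a prime of $\Ab$ minimal over $(\Ab:b)$, and set $\fp:=\fq\cap\A$. Then either $\fq\in\sD$, or there is a minimal prime $P$ of $\B$ with $P\cap\Ab=\fq$ such that the image of $b$ in $\kappa(P)$ is transcendental over $\kappa(\fp)$.
\end{proposition}
\begin{proof}
Assume there is no such $P$. Since $\fp$ is finitely generated, there are $n\geq1$ and $s\in\Ab\setminus\fq$ with $\fp^nsb\subseteq\Ab$. For each prime $P$ of $\B$ over $\fq$, the image of $s$ in $\kappa(P)$ is nonzero and algebraic over $\kappa(\fp)$. So we may replace $b$ by $sb$. Thus $\fp^nb\subseteq\Ab$ and $b/1\notin\Ab_{\fq}$. From now on we write $b$ for $b/1$.

First we pass to a Noetherian subring of $\B_{\fq}$. Let $\B_0$ be the $\A$-subalgebra of $\B_{\fq}$ generated by $b$, and let $\mathcal{C}_0$ be the integral closure of $\A$ in $\B_0$. Then $\mathcal{C}_0\subseteq\Ab_{\fq}$. Localize $\mathcal{C}_0$ and $\B_0$ at the multiplicative set $\mathcal{C}_0\setminus\fq\Ab_{\fq}$, and call the results $R$ and $R'$. Then $R\subseteq\Ab_{\fq}$ and $R'\subseteq\B_{\fq}$. The ring $R'$ is Noetherian. The ring $R$ is local and integrally closed in $R'$, and its maximal ideal is the radical of $\fp R$. Moreover, $\fp^nb\subseteq R$ and $b\notin R$.

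Let $P_1,\ldots,P_m$ be the minimal primes of $R'$ and set $\fp_i:=P_i\cap\A\subseteq\fp$. By prime avoidance choose $x\in\fp$ outside every $\fp_i$ that is different from $\fp$. We claim that the image $b_i$ of $b$ in $\kappa(P_i)$ is algebraic over $\kappa(\fp_i)$. If $\fp_i\neq\fp$, this holds because $x^nb\in R$ and $x\notin\fp_i$. Suppose $\fp_i=\fp$. The prime $P_i$ is contracted from $P\B_{\fq}$ for some minimal prime $P$ of $\B$ with $P\cap\Ab\subseteq\fq$. By incomparability $P\cap\Ab=\fq$, so the claim follows from our assumption.

Hence $\kappa(P_i)=\kappa(\fp_i)(b_i)$ is finite over $\kappa(\fp_i)$. Let $L_i$ be the integral closure of $R$ in $\kappa(P_i)$. It is a localization of the integral closure of $\A/\fp_i$ in $\kappa(P_i)$, so it is a Krull domain (possibly a field). An element of $R'$ is integral over $R$ if it is so modulo each $P_i$. Therefore
\begin{equation}\label{test}
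R=\{u\in R' \;:\; \text{the image of $u$ in $\kappa(P_i)$ lies in $L_i$ for all $i$}\}.
\end{equation}

Let $\Sigma$ be the set of pairs $(i,\fM)$, where $\fM$ is a height one prime of $L_i$ whose valuation $v_{\fM}$ is negative on $b_i$. This set is finite, and it is nonempty by (\ref{test}). Let $(i,\fM)\in\Sigma$. Since $\fp^nb_i\subseteq L_i$, the prime $\fM$ contains the image of $\fp$. So $\fM$ lies over the maximal ideal of $R$. Also $\fp_i\neq\fp$, for otherwise $L_i$ would be integral over the residue field of $R$, and so would be a field. Thus $0<v_{\fM}(x)<\infty$. Choose positive integers $r$ and $l$ with
$$\frac{r}{l}=\max_{(i,\fM)\in\Sigma}\frac{-v_{\fM}(b_i)}{v_{\fM}(x)},\qquad\text{and set}\quad u:=x^rb^l.$$

The image of $u$ has nonnegative value at every height one prime of every $L_i$. So $u\in R$ by (\ref{test}). At a pair where the maximum is attained we have $v_{\fM}(u)=0$. Since $\fM$ lies over the maximal ideal of $R$, it follows that $u$ is a unit of $R$. Consequently $x$ is a unit in $R'$, and
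$$\fp^{nl}R=\fp^{nl}uR=x^r(\fp^nb)^lR\subseteq xR.$$
So $x$ satisfies the hypotheses of Prp.\ \ref{criterion}, and $\fq\in\sD$.
\end{proof}

\begin{proposition}\label{valuative}
For $\fq\in\sD$ the image of $\Balg$ in $(\B_{\fq})_{\red}$ lies in $K_{\fq}$. If $v_{\fq}$ denotes the valuation induced on $\Balg$ by $\V_{\fq}$, then {\rm(\ref{decomp})} holds.
\end{proposition}
\begin{proof}
Let $\beta\in(\B_{\fq})_{\red}$ be the image of an element of $\Balg$. The elements $F(\beta)$, with $F\in K_{\fq}[T]$ monic, form a multiplicative set that meets every minimal prime. So this set contains $0$, and $\beta$ is integral over $K_{\fq}$. Then $a\beta$ is integral over $\V_{\fq}$ for some nonzero $a\in\V_{\fq}$. Hence $a\beta\in\V_{\fq}$ and $\beta\in K_{\fq}$.

For $b\in\Balg$ we have $v_{\fq}(b)\geq0$ if and only if $b/1\in\Ab_{\fq}$, because $\Ab_{\fq}$ contains the nilradical of $\B_{\fq}$. This gives the inclusion $\subseteq$ in (\ref{decomp}). Suppose $b\in\Balg\setminus\Ab$, and let $\fq$ be minimal over $(\Ab:b)$. The second alternative in Prp.\ \ref{key} is excluded, so $\fq\in\sD$. As $b/1\notin\Ab_{\fq}$, we get $v_{\fq}(b)<0$.
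\end{proof}

\begin{proposition}\label{flat}
Let $\A\to S$ be flat and let $Q$ be a minimal prime of $\B\otimes_{\A}S$. Set $P:=Q\cap\B$ and $\fp_0:=Q\cap\A$. Then $P$ is a minimal prime of $\B$, and $Q\cap S$ is minimal over $\fp_0S$.
\end{proposition}
\begin{proof}
The first assertion follows from going-down for the flat map $\B\to\B\otimes_{\A}S$. The prime $Q$ defines a minimal prime of $\kappa(P)\otimes_{\A}S$, and this ring is flat over $\kappa(\fp_0)\otimes_{\A}S$. The second assertion follows from going-down for this map.
\end{proof}

The next proposition is essentially the Henselian case of the theorem of Nagata and Ratliff quoted in the introduction. We include a direct proof.

\begin{proposition}\label{hensel}
Let $(S,\fn)$ be a Henselian Noetherian local domain such that $\widehat{S}$ has a minimal prime $\fz$ of coheight one. Then $\dim S=1$, and $\Spec(F\otimes_S\widehat{S})$ is connected for every field $F$ containing $S$.
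\end{proposition}
\begin{proof}
We first show that $\fz$ is the only minimal prime of $\widehat{S}$. Choose a nonzero $x\in\fn$. It is a nonzerodivisor in $\widehat{S}$. The prime $\fz$ is both minimal and maximal in $\widehat{S}_x$, so $\{\fz\}=D(e)$ for an idempotent $e\in\widehat{S}_x$. For large $k$ we have $\fz^ke=0$ and $x^ke\in\widehat{S}$. The ideal $\fz^k+x^k\widehat{S}$ contains a power $\fn^j$. So $\fn^j$ kills the class of $e$ in $\widehat{S}_x/\widehat{S}=(S_x/S)\otimes_S\widehat{S}$.

By flatness, for any $S$-module $M$ the annihilator of $\fn^j$ in $M\otimes_S\widehat{S}$ is $(0:_M\fn^j)\otimes_S\widehat{S}=(0:_M\fn^j)$. Hence $e=c+a$ with $c\in S_x$ and $a\in\widehat{S}$. The element $c=e-a$ is integral over $\widehat{S}$, so it is integral over $S$ by faithful flatness (see \cite[Prp.\ 2.2]{Ran19}). The domain $S[c]$ is module-finite over the Henselian ring $S$, so it is local. Its completion $S[c]\otimes_S\widehat{S}$ is then a local subring of $\widehat{S}_x$ containing $e$. Thus $e=1$. Since no minimal prime of $\widehat{S}$ contains $x$, the prime $\fz$ is the only one. In particular $\dim S=1$.

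Now let $F$ be a finite extension of $\Frac(S)$. Choose a module-finite extension $S\subseteq S'$ with $\Frac(S')=F$. Then $S'$ is a one-dimensional Henselian local domain. By what we just proved, its completion $S'\otimes_S\widehat{S}$ has a unique minimal prime. So its localization $F\otimes_S\widehat{S}$ has connected spectrum. Finally, a spectrum over a field that stays connected after every finite field extension stays connected after every field extension \cite[Tag 037S]{Stacks}.
\end{proof}

\vspace{.2cm}
\begin{center}
{\it Proof of Theorem \ref{main}}
\end{center}
\vspace{.2cm}

Consider (i). By Prp.\ \ref{key} every weakly associated prime lies in $\sT\cup\sD$. The assertion about $\V_{\fq}$ is part of Prp.\ \ref{structure}.

Let $\fq\in\sD$ and take $x$ as in Prp.\ \ref{structure} (1). Write the inverse of $x$ in $\B_{\fq}$ as $b/s$ with $b\in\B$ and $s\in\Ab\setminus\fq$. Then $(\Ab:b)\Ab_{\fq}=x\Ab_{\fq}$, whose radical is $\fq\Ab_{\fq}$. So $\fq$ is minimal over $(\Ab:b)$.

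Let $\fq=P\cap\Ab$ with $P$ a transcendental minimal prime, and set $\fp:=P\cap\A$. The ideal $\fp$ is finitely generated and maps into the nilradical of $\B_P$. So there is $c\in\B\setminus P$ such that $\fp c$ consists of nilpotents. Choose $t\in\B$ whose image in $\kappa(P)$ is transcendental over $\kappa(\fp)$. At least one of $c$ and $ct$ has transcendental image; call it $b$. Then $\fp b\subseteq\Ab$. The image of $\Ab$ in $\kappa(P)$ is algebraic over $\kappa(\fp)$, so if $a\in\Ab$ and $ab\in\Ab$, then $a\in P$. Thus
\begin{equation}\label{sandwich}
\fp\Ab\subseteq(\Ab:b)\subseteq\fq,
\end{equation}
and $\fq$ is minimal over $(\Ab:b)$. This proves that $\wAss_{\Ab}(\B/\Ab)=\sT\cup\sD$.

Next, let $\fq$ be minimal over some $(\Ab:b)$ and set $\fp:=\fq\cap\A$. Choose $n$ and $s\in\Ab\setminus\fq$ with $\fp^nsb\subseteq\Ab$. The annihilator in $\A$ of the class of $sb$ lies between $\fp^n$ and $\fp$. As $\A$ is Noetherian, $\fp\in\Ass_{\A}(\B/\Ab)$. Conversely, suppose $\fp$ is the annihilator in $\A$ of the class of some $b\in\B$. Then $\Ab/(\Ab:b)$ is an integral extension of $\A/\fp$. It has a prime lying over zero, and such a prime is minimal. So $\fp$ is the contraction of a weakly associated prime. This completes the proof of (i).

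\vspace{.1cm}
Consider (ii). By (i) it suffices to show that (b) holds if and only if $\fp$ is the contraction of a prime in $\sD$. Neither condition changes when we localize at $\fp$. So assume $\A$ is local with maximal ideal $\fp$, and set $\widehat{\B}:=\B\otimes_{\A}\widehat{\A}$.

Suppose $\fq\in\sD$ lies over $\fp$. Take $x$, $\A'$ and $\fq'$ as in Prps.\ \ref{structure} and \ref{criterion}, and let $S$ be the completion of $\A'_{\fq'}$. Then $S$ is a direct factor of $\A'\otimes_{\A}\widehat{\A}$, so $\B\otimes_{\A'}S$ is a direct factor of $\widehat{\B}$. By flatness this factor contains $S$, so it is nonzero, and $x$ is a unit in it. Its spectrum therefore maps to $\Spec(S_x)$. Since $\dim S=1$ and $x$ lies in the maximal ideal of $S$, the space $\Spec(S_x)$ is a finite discrete set of primes of coheight one. Any nonempty fiber of this map is open and closed in $\Spec(\widehat{\B})$. Its image in $\Spec(\widehat{\A})$ is a single prime, which has coheight one because $S$ is module-finite over $\widehat{\A}$. So (b) holds.

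Conversely, let $W\subseteq\Spec(\widehat{\B})$ be a nonempty open and closed set whose image is a prime $\fz$ of coheight one. We first descend $W$ to the Henselization $H$ of $\A$. Set $\B^h:=\B\otimes_{\A}H$ and $\fz_0:=\fz\cap H$, and let $\pi\colon\Spec(\widehat{\B})\to\Spec(\B^h)$ be the natural map. The set $W$ contains a minimal prime of $\widehat{\B}$. By Prp.\ \ref{flat}, applied to $H\to\widehat{\A}$, the prime $\fz$ is minimal over $\fz_0\widehat{\A}$. So Prp.\ \ref{hensel} applies to $H/\fz_0$. It shows that $\dim H/\fz_0=1$, and that the fiber $\Spec(\kappa(Q)\otimes_H\widehat{\A})$ of $\pi$ is connected for every prime $Q$ of $\B^h$ over $\fz_0$.

All points of $\pi(W)$ lie over $\fz_0$, so $W=\pi^{-1}(\pi(W))$. The map $\pi$ is faithfully flat and quasi-compact, hence a topological quotient map \cite[Tag 02JY]{Stacks}. Thus $\pi(W)$ is open and closed. Write $\pi(W)=D(e)$ with $e\in\B^h$ a nonzero idempotent.

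Integral closure commutes with \'etale base change \cite[Tag 03GE]{Stacks}, and $H$ is a filtered colimit of \'etale $\A$-algebras. So $\mathcal{C}:=\Ab\otimes_{\A}H$ is the integral closure of $H$ in $\B^h$. In particular $e\in\mathcal{C}$. Choose a maximal ideal $\fn$ of $\mathcal{C}$ with $e\notin\fn$. It lies over the maximal ideal of $H$, so $\fq:=\fn\cap\Ab$ lies over $\fp$. Each minimal prime of $\mathcal{C}$ contained in $\fn$ is contracted from a point of $D(e)$, so it lies over $\fz_0$. By incomparability $\hgt(\fn)\leq\dim H/\fz_0=1$. By going-down for the flat map $\Ab\to\mathcal{C}$ we get $\hgt(\fq)\leq1$.

We have $\mathcal{C}/\fp\mathcal{C}=\Ab/\fp\Ab$ and $\B^h/\fp\B^h=\B/\fp\B$. So a prime of $\B$ over $\fq$ would give a prime of $\B^h$ over $\fn$. That prime would belong to $D(e)$ and would lie over the maximal ideal of $H$, which is different from $\fz_0$. This is impossible. Hence $\fq\notin\Ima(g)$. So $\fq$ is not minimal, and $\fq\in\sD$. This proves (ii).

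We record a consequence, valid for all $\A$ and $\B$.
\begin{enumerate}
\item[$(*)$] If $\fp\in\Ass_{\A}(\B/\Ab)$, then some minimal prime of $\B$ contracts to a prime $\fp_0\subseteq\fp$ such that $\Ahat/\fp_0\Ahat$ has a minimal prime of coheight at most one.
\end{enumerate}
In case (a) take $\fp_0=\fp$. In case (b) apply Prp.\ \ref{flat} to a minimal prime of $\B\otimes_{\A}\Ahat$ lying in the given open and closed set.

\vspace{.1cm}
Consider (iii). Every minimal prime of $\B$ or of $\Ab$ is contracted from some $P_i$. So $\sT$ is finite and its members contract to primes among the $\fp_i$. Set $K_i:=\kappa(P_i\cap\Ab)$. It is an algebraic subextension of the finitely generated extension $\kappa(P_i)/\kappa(\fp_i)$, so it is finite over $\kappa(\fp_i)$. Let $L_i$ be the integral closure of $\A/\fp_i$ in $K_i$, which is a Krull domain.

Let $\fq\in\sD$. The minimal prime of $\Ab$ contained in $\fq$ is $P_i\cap\Ab$ for some $i$. By Prp.\ \ref{structure}, $\V_{\fq}=(L_i)_{\fM}$ is a DVR, where $\fM$ is a height one prime of $L_i$ lying over $\fq$. We claim that $f_i\in\fM$. Suppose not. Then $f_i$ is a unit of $\V_{\fq}$. So the subring $\Gamma$ of $\kappa(P_i)$ generated by $\V_{\fq}$ and $\B'/P_i$ is integral over $\V_{\fq}[y_1,\ldots,y_{d_i}]$. The latter is a polynomial ring, because $K_i$ is algebraic over $\kappa(\fp_i)$. The map $\B\to\Gamma$ factors through $\B_{\fq}$, so the element $x$ of Prp.\ \ref{structure} (1) is a unit in $\Gamma$. By integrality it is a unit in $\V_{\fq}[y_1,\ldots,y_{d_i}]$, and hence in $\V_{\fq}$. This contradicts $x\in\fq$, and the claim follows.

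The nonzero element $f_i$ lies in only finitely many height one primes of $L_i$, and the pair $(i,\fM)$ determines $\fq$. So $\sD$ is finite.

Set $\fp:=\fq\cap\A$. Part (i) for the $\A$-algebra $K_i$ shows that $\fp\in\Ass_{\A}(K_i/L_i)$. By $(*)$ the completion of $(\A/\fp_i)_{\fp}$ has a minimal prime of coheight at most one. So $(\A/\fp_i)_{\fp}$ has depth at most one by \cite[Thm.\ 17.2]{Matsumura}. Since $f_i$ is a nonzerodivisor in its maximal ideal, $\fp\in\Ass_{\A}(\A/(\fp_i+f_i\A))$. This proves the displayed inclusion.

It remains to show that each $\fq\in\sT\cup\sD$ has the form $(\Ab:b)$. Suppose $\fq=P\cap\Ab$ with $P$ transcendental. As $\B$ has finitely many minimal primes, in the proof of (i) we can take $c\notin P$ in the intersection of the other minimal primes. Then $\fq b$ consists of nilpotents, so (\ref{sandwich}) gives $(\Ab:b)=\fq$.

Suppose $\fq\in\sD$, and normalize $v_{\fq}$ to have value group $\mathbb{Z}$. By Prp.\ \ref{structure} (2) there is $b_0\in\B$ whose image in $(\B_{\fq})_{\red}$ is an element of $K_{\fq}$ of value $-1$. Choose $s\in\Ab\setminus\fq$ lying in every other member of $\sD$, and in every minimal prime $P$ of $\B$ with $P\cap\Ab\not\subseteq\fq$. This is possible because these are finitely many primes, and none of their contractions to $\Ab$ is contained in $\fq$. The element $sb_0$ vanishes modulo the minimal primes just mentioned. Modulo any other minimal prime of $\B$ it lies in the image of $K_{\fq}$. Thus $sb_0\in\Balg$. For large $N$ the element $b:=s^Nb_0$ satisfies
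\begin{equation}\label{pole}
b\in\Balg,\qquad v_{\fq}(b)=-1,\qquad v_{\fq'}(b)\geq0\ \text{ for all }\fq'\in\sD\setminus\{\fq\}.
\end{equation}
By Prp.\ \ref{valuative} we get $(\Ab:b)=\fq$.
\qed
\vspace{.3cm}

Integral closure does not commute with completion in general. The next corollary shows that the associated primes do.

\begin{corollary}\label{completion}
Let $\fp$ be a prime of $\A$, set $\widehat{\B}:=\B\otimes_{\A}\Ahat$, and let $\mathcal{C}$ be the integral closure of $\Ahat$ in $\widehat{\B}$. Then $\fp\in\Ass_{\A}(\B/\Ab)$ if and only if $\fp\Ahat\in\Ass_{\Ahat}(\widehat{\B}/\mathcal{C})$.
\end{corollary}
\begin{proof}
Condition (b) of Thm.\ \ref{main} (ii) is the same for both algebras. The primes $P$ of $\B$ over $\fp$ correspond bijectively to the primes $\widehat{P}$ of $\widehat{\B}$ over $\fp\Ahat$, with the same residue fields. If $\widehat{P}$ is minimal, then so is $P$ by going-down. If $P$ is minimal, then any prime contained in $\widehat{P}$ contracts to $P$, and so equals $\widehat{P}$. Thus condition (a) is also the same for both.
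\end{proof}

For the Rees algebra $R[It]\subset R[t]$ of an ideal $I$, the following corollary gives the classical finiteness of $\bigcup_n\Ass_R(R/\overline{I^n})$ (see \cite{McAdam}).

\begin{corollary}\label{graded}
Let $R$ be a Noetherian ring and let $\A\subseteq\B$ be $\mathbb{Z}^k$-graded $R$-algebras, with $R$ in degree zero and $\A$ Noetherian. Then $\bigcup_{n\in\mathbb{Z}^k}\Ass_R(\B_n/\Ab_n)$ is the set of contractions to $R$ of the primes in $\sT\cup\sD$. It is finite if $\B$ embeds in a finitely generated $\A$-algebra.
\end{corollary}
\begin{proof}
The ring $\Ab$ is graded by \cite[Thm.\ 2.3.2]{SH}, so the union equals $\Ass_R(\B/\Ab)$. By \cite[Tag 05DZ]{Stacks} this set consists of the contractions of the primes in $\Ass_{\A}(\B/\Ab)$. Now apply Thm.\ \ref{main}.
\end{proof}

\vspace{.2cm}
\begin{center}
{\it Proof of Theorem \ref{converse}}
\end{center}
\vspace{.2cm}

Part (i) follows from $(*)$. Indeed, if $\fp_0$ is a minimal prime of $\A$, then every prime minimal over $\fp_0\Ahat$ is a minimal prime of $\Ahat$.

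Consider (ii). For each $\fp\in\sQ(\A)$ we construct a finitely generated $\A$-algebra $\B^{(\fp)}$ which is a domain, whose zero ideal contracts to a minimal prime of $\A$, and for which $\fp$ is the only associated prime. Let $\fz$ be a minimal prime of $\Ahat$ of coheight at most one. Then $\fp_0:=\fz\cap\A$ is a minimal prime of $\A$. If $\fz$ has coheight zero, then $\fp=\fp_0$, and we take for $\B^{(\fp)}$ the polynomial ring $(\A/\fp)[t]$.

Suppose $\fz$ has coheight one. Set $K:=\kappa(\fp_0)$, and let $L$ be the integral closure of $\A/\fp_0$ in $K$. The prime $\fz$ is both minimal and maximal in the Noetherian ring $K\otimes_{\A}\Ahat$, so it is an open and closed point of its spectrum. Thus the $\A$-algebra $K$ satisfies condition (b) at $\fp$. It has no transcendental minimal prime. So by Thm.\ \ref{main} the Krull domain $L$ has a height one prime $\fM$ over $\fp$.

By the approximation theorem \cite[Thm.\ 12.6]{Matsumura} there is $b\in K$ which has a pole at $\fM$ and at no other height one prime of $L$. Set $\B^{(\fp)}:=(\A/\fp_0)[b]$. The integral closure of $\A$ in this ring is $\B^{(\fp)}\cap L=\B^{(\fp)}\cap L_{\fM}$. So the quotient of $\B^{(\fp)}$ by it is a nonzero submodule of $K/L_{\fM}$. The annihilator in $\A$ of any nonzero element of $K/L_{\fM}$ has radical $\fp$. Hence $\fp$ is the only associated prime.

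Given a finite set $Z\subseteq\sQ(\A)$, put $\B:=\A\times\prod_{\fp\in Z}\B^{(\fp)}$. Then $\A\subset\B$, and the minimal primes of $\B$ contract to minimal primes of $\A$. The integral closure of $\A$ in $\B$ is the product of its integral closures in the factors. So $\Ass_{\A}(\B/\Ab)=Z$.
\qed
\vspace{.3cm}

\begin{corollary}\label{suv}
Let $\A$ be a Noetherian ring, and let $\B$ range over the $\A$-algebras whose minimal primes contract to minimal primes of $\A$. The following are equivalent:
\begin{enumerate}
\item[\rm{(1)}] every prime in $\sQ(\A)$ has height at most one;
\item[\rm{(2)}] for every $\B$, the primes in $\Ass_{\A}(\B/\Ab)$ have height at most one;
\item[\rm{(3)}] for every $\B$, if $\B_{\fp}$ is integral over $\A_{\fp}$ whenever $\hgt(\fp)\leq1$, then $\B$ is integral over $\A$.
\end{enumerate}
The equivalence remains true if $\B$ is required to be a finitely generated extension of $\A$. The conditions hold if $\A$ satisfies $(S_2)$, and also if $\A$ is locally equidimensional and universally catenary.
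\end{corollary}
\begin{proof}
By Thm.\ \ref{converse} (i), (1) implies (2). A nonzero $\A$-module has an associated prime, and this prime lies in its support. So (2) implies (3). Suppose $\fp\in\sQ(\A)$ has height at least two. By Thm.\ \ref{converse} (ii) there is a finitely generated extension $\B$ with $\Ass_{\A}(\B/\Ab)=\{\fp\}$. Every prime in the support of $\B/\Ab$ contains $\fp$, so (3) fails.

Now let $\hgt(\fp)\geq2$. If $\A$ satisfies $(S_2)$, then $\Ahat$ has depth at least two, so its minimal primes have coheight at least two. If $\A$ is locally equidimensional and universally catenary, then $\Ahat$ is equidimensional by a theorem of Ratliff \cite[Thm.\ 31.7]{Matsumura}. In both cases $\fp\notin\sQ(\A)$.
\end{proof}

Cor.\ \ref{suv} contains \cite[Thm.\ 1.1 (iii)]{Ran19}, and Thm.\ \ref{main} contains part (i) and the finiteness in part (ii) of that theorem. Let us also recover the inclusion in part (ii) and the converse proved there.

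Suppose $\A\subset\B$, minimal primes contract to minimal primes, and $\A_f=\Ab_f$ for some $f\in\A$ outside the minimal primes of $\A$. A prime $\fp\in\Ass_{\A}(\B/\Ab)$ not containing $f$ lies in $\Ass_{\A}(\B_f/\A_f)$. If $f\in\fp$, then $(\A_{\red})_{\fp}$ has depth one by Thm.\ \ref{converse} (i), so $\fp\in\Ass_{\A}(\A_{\red}/f\A_{\red})$.

In \cite[Thm.\ 1.2]{Ran19}, $(R,\fm)$ is a local subring of $\A$, the ring $\B\supset\A$ is Noetherian with $\hgt(\fm\B)\geq2$, and $\fp$ is a minimal prime of $\fm\A$ of height at most one. A prime of $\B$ that is minimal among those over $\fp$ would contain $\fm\B$ and would have height at most one, by the principal ideal theorem. So no prime of $\B$ lies over $\fp$. Hence every prime of $\Ab$ over $\fp$ belongs to $\sD$, and $\fp\in\Ass_{\A}(\B/\Ab)$.

\vspace{.3cm}
\begin{center}
{\it Proof of Theorem \ref{valuation}}
\end{center}
\vspace{.2cm}

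Equality (\ref{decomp}) was proved in Prp.\ \ref{valuative}. For the second assertion fix $\fq\in\sD$ and take $b$ as in (\ref{pole}), so that $(\Ab:b)=\fq$. Each $w_j$ is nonnegative on $\Ab$. Denote its center $\{a\in\Ab: w_j(a)>0\}$ by $\mathfrak{c}_j$. Choose $s\in\Ab\setminus\fq$ lying in every $\mathfrak{c}_j$ that is not contained in $\fq$. For large $N$ we have $w_j(s^Nb)\geq0$ for all these $j$. But $s^Nb\notin\Ab$. So there is an index $j$ with $\mathfrak{c}_j\subseteq\fq$ and $w_j(b)<0$.

Since $w_j$ vanishes on $\Ab\setminus\fq$ and is infinite on nilpotents, it induces a valuation of $((\Balg)_{\fq})_{\red}$. By Prp.\ \ref{valuative} this ring is a subring of $K_{\fq}$. It contains the DVR $\V_{\fq}$ and an element of value $-1$, so it equals $K_{\fq}$. Thus $w_j$ comes from a nontrivial valuation of $K_{\fq}$ that is nonnegative on $\V_{\fq}$. Such a valuation is a positive multiple of $v_{\fq}$.
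\qed

\section{Appendix}

We collect examples showing that the statements above cannot be simplified and that their remaining hypotheses are needed. Here $k$ is a field.

\begin{example}
Condition (b) cannot be replaced by a condition on the image of $\Spec(\B)$ in $\Spec(\A)$. Suppose $\mathrm{char}(k)\neq2$, and let $\A:=k[t^2]$ and $\B:=k[t,(t-1)^{-1}]$. Then $\B$ is faithfully flat over $\A$. However, $\Ab=k[t]$ and $\sD=\{(t-1)\}$, so $\Ass_{\A}(\B/\Ab)=\{(t^2-1)\}$.
\end{example}

\begin{example}\label{components}
The associated primes cannot be computed one component at a time. Let $\A:=k[x]$ and $\B:=\A[s,t]/(t(xs-1))$. The ring $\B$ is reduced, and its two components have coordinate rings $\A[s]$ and $\A_x[t]$. An element of $\Ab$ restricts to an element of $\A$ on each of them. The two restrictions agree on the intersection, which is $\Spec(\A_x)$, so they are equal. Hence $\Ab=\A$. The map $g$ is surjective, so $\Ass_{\A}(\B/\Ab)=\{(0)\}$. On the other hand, $(x)$ is associated to $\A_x[t]/\A$.
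\end{example}

\begin{example}
The rings in Cor.\ \ref{suv} need not be catenary or locally equidimensional. Ogoma's noncatenary normal domain \cite{Ogoma} satisfies $(S_2)$. The ring $k[x,y,z,u,v]/\big((x,y)\cap(z,u,v)\big)$ is regular away from the origin, and at the origin the minimal primes of its completion have coheights three and two. So it satisfies condition (1). The ring $k[x,y,z]/(xz,yz)$ of a plane and a transversal line does not.
\end{example}

\begin{example}
Thm.\ \ref{main} (iii) fails for arbitrary $\B$, and weakly associated primes are needed in part (i). Let $\A:=\mathbb{Z}$ and let $\B$ be the field of algebraic numbers. Then $\sT$ is empty and $\sD$ consists of all maximal ideals of $\Ab$. So $\Ass_{\A}(\B/\Ab)$ is infinite. Each $\V_{\fq}$ has divisible value group, so its maximal ideal is not principal and cannot be the annihilator of an element of $\B/\V_{\fq}$. Thus $\Ass_{\Ab}(\B/\Ab)$ is empty.
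\end{example}

\begin{example}
The Noetherian hypothesis on $\A$ cannot be dropped, even for birational extensions generated by one element. Let $\A:=k+xk[x,y]$ and $\B:=\A[y]=k[x,y]$. Reducing modulo $x\B$ shows that $\Ab=\A$. The prime $x\B=(\A:y)$ of $\A$ is associated to $\B/\A$ and lies in $\Ima(g)$, while $\sT$ is empty. So the formula in Thm.\ \ref{main} (i) fails.

Finiteness fails as well. The ring $\A:=\mathbb{Z}+x\mathbb{Q}[x]$ is integrally closed in $\B:=\A[x^{-1}]=\mathbb{Q}[x,x^{-1}]$. For every prime number $p$ the ideal $p\A=(\A:p^{-1})$ is an associated prime of $\B/\A$.
\end{example}

\end{document}
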